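\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\ps}{\slashed{p}}
\newcommand{\Ps}{\slashed{P}}
\newcommand{\ns}{\slashed{n}}
\newcommand{\ls}{\slashed{l}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Renormalon-Free Operator Product Expansion\\[2mm]
of the Longitudinal Structure Function $F_L$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\noindent{\bf Abstract:}
Infrared renormalons make the separation of $F_L$ into a twist-2 part and power corrections ambiguous at orders $1/Q^2$ and $1/Q^4$. We define the twist-4 and twist-6 operators of $F_L$ by the gradient flow. Their power-like mixing with twist 2 is calculated for every moment $N$, to all orders in $\alpha_s$ at leading order in $1/N_f$. The subtracted non-singlet coefficient function follows in closed form. Both renormalons cancel, and the first infrared singularity of the Borel transform can be moved arbitrarily far from the origin. At the flow time $t=(N+2)/[2(N+3)Q^2]$ a single matrix element, which has a finite lattice continuum limit, lowers the ambiguity from $\Lambda^2/Q^2$ to $\Lambda^6/Q^6$. At one loop the twist-4 subtraction is obtained exactly, including the gluon contribution.

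\newpage

The cross sections for the absorption of longitudinal and transverse virtual photons on a nucleon define the ratio
\begin{equation}
R(x,Q^2)=\frac{\sigma_L}{\sigma_T}=\frac{F_L}{F_2-F_L}\,,\qquad F_L=F_2-2xF_1\,,
\end{equation}
written here without nucleon mass terms. At leading twist $R$ is of order $\alpha_s$, whereas its $1/Q^2$ correction is present already at tree level. Power corrections are therefore unusually important for $F_L$. The twist-2 coefficient functions are known to three loops \cite{MVV}, and the two highest powers of $N_f$ in the non-singlet case to four loops \cite{BPHV}. The twist-4 operators have long been known as well \cite{JS,EFP}. The two parts cannot simply be added, however, because neither is defined to an accuracy better than $\Lambda^2/Q^2$.

Stein, Meyer-Hermann, Mankiewicz and Sch\"afer \cite{SMMS} exhibited this problem in the $1/N_f$ expansion (see also \cite{Gra,DW}). The Borel transform of the non-singlet coefficient function has infrared (IR) renormalon poles at $s=1$ and $s=2$. They used the first residue as a model for the twist-4 term and took its sign from experiment. For the second moment they showed that this pole cancels against an ultraviolet (UV) ambiguity of the twist-4 operators. The cancellation was later established for all moments of $F_L$ \cite{Ben} and of $F_2$ \cite{GKRT}. The pole at $s=2$, which requires twist-6 operators, was left aside in \cite{GKRT}.

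A cancellation between two ambiguities does not define either term. For that one needs higher-twist operators whose power divergences are regulated gauge invariantly, both in perturbation theory and beyond it. This was named as an open problem in \cite{SMMS}. Lattice studies have avoided it by choosing flavour channels without twist-2 mixing \cite{Cap}, or by computing the whole Compton amplitude \cite{Bat}.

A suitable regulator is the gradient flow \cite{Lue}. Expansions in flowed operators were introduced in \cite{MO}, and flowed twist-2 operators in \cite{Shi}. Beneke and Takaura \cite{BT} showed that replacing the gluon condensate by its flowed version removes the leading IR renormalon of the Adler function. We follow their strategy. In deep inelastic scattering it requires the power-like mixing of an infinite tower of operators, which to our knowledge has not been calculated. We obtain it for $F_L$ at twist 4 and twist 6, for all moments. The main results are the mixing coefficients (\ref{cN}), (\ref{dN}) and (\ref{cg}), and the subtracted coefficient function (\ref{main}).

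We consider massless quarks and the even moments
\begin{equation}
M_{L,N}(Q^2)=\int_0^1dx\,x^{N-2}F_L(x,Q^2)=C_{L,N}\,A_N+\text{higher twist}\,,\qquad N\ge2\,.
\end{equation}
Quark charges are suppressed, and a non-singlet combination such as $p-n$ is understood until we come to gluons. Brackets denote spin-averaged forward matrix elements at momentum $p$. As usual we drop trace terms, which means setting $p^2=0$ at fixed reduced matrix elements. Target mass corrections are restored by using Nachtmann moments \cite{Nac}. Let $P_\mu=iD_\mu$ and $\nu=pq=Q^2/2x$. We write $q=-xp+\nu n$, so that $n^2=0$ and $pn=1$. The twist-2 matrix element is $2A_N=\langle\bar\psi\ns(nP)^{N-1}\psi\rangle$.

Contracting the hadronic tensor with $p$ isolates the longitudinal structure function, $F_L=(8x^3/Q^2)\,p_\mu p_\nu W^{\mu\nu}$. For the forward amplitude, normalized by $W^{\mu\nu}={\rm Im}\,T^{\mu\nu}/2\pi$, the dispersion relation then says that the coefficient of $x^{-N-2}$ in $p_\mu p_\nu T^{\mu\nu}$ is $Q^2M_{L,N}/2$. The direct and crossed handbag diagrams contribute equally to it. In an arbitrary gluon field the direct diagram is
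\begin{equation}\label{hand}
-\av{\bar\psi\,\ps\,\frac{1}{\slashed q+\Ps}\,\ps\,\psi}
=\Big\langle\bar\psi\,\ps\,\Big[x-nP-\Ps_\perp\frac{1}{2\nu+2pP}\Ps_\perp\Big]^{-1}\psi\Big\rangle\,.
\end{equation}
The second form is the usual light-cone elimination. One splits the solution of $(\slashed q+\Ps)Y=\ps$ into $Y_1=\frac12\ns\ps Y$ and $Y_2=\frac12\ps\ns Y$, finds $Y_2=(2\nu+2pP)^{-1}\Ps_\perp\ps Y_1$, and substitutes this into the equation for $\ps Y_1$. Expanding (\ref{hand}) in $1/\nu=2x/Q^2$ gives
\begin{equation}\label{ope}
M_{L,N}=C_{L,N}A_N+\frac{4b_N}{Q^2}+\frac{4h_N}{Q^4}+\dots\,,
\end{equation}
where
\begin{equation}\label{bh}
b_N=\av{\bar\psi\,\ps\,(nP)^{N+1}\psi}\,,\qquad
h_N=\sum_{j=0}^{N+1}\av{\bar\psi\,\ps\,(nP)^j\Ps_\perp^{\,2}(nP)^{N+1-j}\psi}\,.
\end{equation}
The term $b_N$ is the complete tree-level twist-4 contribution \cite{EFP}. Four-quark diagrams, with the two currents on different quark lines, do not contribute to $F_L$ at twist 4 \cite{JS,EFP}. At twist 6 we keep only the handbag term $h_N$.

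For use on a lattice, $b_N$ has to be written without reference to $p$. For an arbitrary vector $z$, Lorentz invariance gives
\[
V^\alpha(z)=\bar\psi\gamma^\alpha(zP)^{N+1}\psi\,,\qquad
\langle V^\alpha\rangle=a\,p^\alpha(pz)^{N+1}+b_N\,z^\alpha(pz)^N+{\cal O}(z^2)\,.
\]
We apply the interior derivative on the light cone \cite{BaT},
\begin{equation}\label{ON}
O_N(z)=\frac{1}{(N+2)^2}\Big[(N+1)\frac{\partial}{\partial z^\alpha}-\frac12z_\alpha\,\partial_z^2\Big]V^\alpha(z)\Big|_{z^2=0}\,.
\end{equation}
The square bracket maps multiples of $z^2$ to multiples of $z^2$. It gives a multiple of $p^2$ on the first term of $\langle V^\alpha\rangle$, and the factor $(N+1)(N+4)-N=(N+2)^2$ on the second. Thus $O_N$ is a local traceless operator of spin $N$ with $\langle O_N\rangle=b_N(pz)^N$. This also defines $b_N$ for a massive nucleon.

The twist-6 term can be simplified too. Let $\simeq$ denote equality up to operators that contain a field strength $[P_\mu,P_\nu]$. Then $h_N\simeq(N+2)\langle\bar\psi\ps P_\perp^2(nP)^{N+1}\psi\rangle$. In the expansion
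\[
\av{\bar\psi\,\ps\,(zP)^{N+3}\psi}=b_{N+2}(pz)^{N+3}+\lambda\,z^2(pz)^{N+1}+{\cal O}(z^4)
\]
we apply $\partial_z^2$, and separately its transverse part, at $z=n$. The right-hand side gives $4(N+3)\lambda$ and $4\lambda$ respectively. Hence $P_\perp^2$ may be replaced by $P^2/(N+3)$, and
\begin{equation}\label{hred}
h_N\simeq\kappa_N\av{\bar\psi\,\ps\,P^2(nP)^{N+1}\psi}\,,\qquad \kappa_N=\frac{N+2}{N+3}\,.
\end{equation}

We now replace the fields by the solutions of the Euclidean flow equations \cite{Lue},
\begin{equation}
\partial_tB_\mu=D_\nu G_{\nu\mu}\,,\qquad\partial_t\chi=D_\mu D_\mu\chi\,,\qquad
B_\mu|_{t=0}=A_\mu\,,\quad\chi|_{t=0}=\psi\,,
\end{equation}
and likewise for $\bar\chi$. In our Minkowski notation $\partial_t\chi=P^2\chi$. The flowed versions of (\ref{bh}) are denoted by $b_N(t)$ and $h_N(t)$. At $t>0$ they are finite once the QCD parameters and the field $\chi$ are renormalized \cite{Lue}. They therefore have a continuum limit and contain no ambiguity. For definiteness $\chi$ may be normalized as in \cite{MS}. Another choice gives a factor $1+{\cal O}(\alpha_s)$, which does not affect the orders calculated here. The flow of $B_\mu$ only generates terms with a field strength, so (\ref{hred}) implies
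\begin{equation}\label{hflow}
h_N(t)\simeq\tfrac12\kappa_N\,\partial_tb_N(t)\,.
\end{equation}

The power divergences now appear in the expansion at small flow time,
\begin{equation}\label{sft}
b_N(t)=\frac{c_N}{t}A_N+b_N+{\cal O}(t)\,,\qquad
h_N(t)=\frac{d_N}{t^2}A_N+h_N+{\cal O}(t)\,.
\end{equation}
Here $c_N$ and $d_N$ are series in $a_s=\alpha_s(\mu)/4\pi$ that start at order $a_s$ and depend logarithmically on $t$. As in (\ref{ope}), the coefficients of all higher-twist matrix elements are taken at tree level. In particular we omit the ${\cal O}(a_s/t)$ mixing of $h_N(t)$ with twist 4.

The positive powers of $t$ in (\ref{sft}) can be removed with the operators
\begin{equation}\label{Pi}
\Pi_k=\sum_{j=0}^k\frac{(-t)^j}{j!}\,\partial_t^{\,j}\,,\qquad
\Pi_k\,t^r=\frac{\Gamma(k+1-r)}{k!\,\Gamma(1-r)}\,t^r\,,\qquad\Pi_{-1}=0\,,
\end{equation}
where derivatives are taken at fixed $\mu$. The second relation is the partial sum of the binomial series. It shows that $\Pi_k$ keeps constants and annihilates $t,\dots,t^k$. Eliminating $b_N$ and $h_N$ from (\ref{ope}) we obtain, for any integer $K\ge1$,
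\begin{align}
M_{L,N}&=\hat C^{(K)}_NA_N+\frac{4}{Q^2}\,\Pi_{K-1}b_N(t)+\frac{4}{Q^4}\,\Pi_{K-2}h_N(t)+\dots\,,\label{fope}\\
\hat C^{(K)}_N&=C_{L,N}-\frac{4}{Q^2}\,\Pi_{K-1}\frac{c_N}{t}-\frac{4}{Q^4}\,\Pi_{K-2}\frac{d_N}{t^2}\,.\label{Chat}
\end{align}
For $K\ge2$ the dots stand for radiative corrections to the higher-twist coefficients, four-quark operators of twist 6, and twist 8 and higher. For $K=1$ they include all of twist 6.

It remains to calculate $c_N$ and $d_N$. In an on-shell massless quark state the unflowed higher-twist matrix elements vanish for lack of a scale. To leading order, $c_N/t$ and $d_N/t^2$ are therefore equal to $b_N(t)$ and $h_N(t)$ in that state. The highest power of $N_f$ at each order comes from diagrams with one gluon line dressed by quark loops. We write the sum of these terms in a quantity $X$ as
\begin{equation}
X=\sum_{m\ge0}a_s^{m+1}\beta_0^m\,\frac{d^m}{ds^m}B[X](s)\Big|_{s=0}\,.
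\end{equation}
This is exact for the leading power of $N_f$ if $\beta_0=-\frac23N_f$. With $\beta_0=11-\frac23N_f$ it is the naive nonabelianization used in \cite{SMMS}. For a finite one-loop integral, the Borel transform $B[X]$ is obtained by multiplying the gluon propagator by $(\bar\mu^2/(-k^2))^s$, where $\bar\mu^2=e^{5/3}\mu^2$ in the $\overline{\rm MS}$ scheme \cite{Ben}.

In general there are many such diagrams. The gluon can end on a quark-gluon vertex of QCD, on a flow vertex, or on a gauge field in the operator. The form (\ref{bh}) reduces them to one. Flow vertices and the vector $P_\mu$ are unit matrices in Dirac space, and $\ps$ commutes with $\Ps_\perp^{\,2}$. A quark leg without a QCD vertex therefore brings its spinor next to $\ps$, and $\ps u(p)=\bar u(p)\ps=0$. Each of the two legs must carry a QCD vertex, and these use up both ends of the gluon. The same argument shows that operators with a field strength do not contribute at this order.

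In the surviving diagram the quark enters the operator with momentum $l=p-k$, and the flow supplies a factor $e^{tl^2}$ on each leg. The $k_\mu k_\nu$ part of the propagator drops out, since $\ps\ls\slashed k\,u=-l^2\ps u=0$. The remaining numerator is $\bar u\gamma^\alpha\ls\ps\ls\gamma_\alpha u=-2(2pl)^2$. If the operator and the flow together give the factor $\ps f(l)$, the result after Wick rotation is
\begin{equation}\label{master}
2C_F\,\bar\mu^{2s}\int\frac{d^4l_E}{\pi^2}\,\frac{(2pl)^2f(l)}{(l^2)^2(-k^2)^{1+s}}
=\frac{2C_F\,\bar\mu^{2s}}{\Gamma(1+s)}\int_0^\infty\! d\alpha\,d\beta\,\alpha\beta^s\!\int\frac{d^4l_E}{\pi^2}\,(2pl)^2f(l)\,e^{\alpha l^2+\beta k^2}.
\end{equation}
Scalar products are still written in Minkowski notation.

For $b_N(t)$ we have $f=(nl)^{N+1}e^{2tl^2}$. With $\sigma=\alpha+\beta+2t$ and $l=l'+\beta p/\sigma$ the exponent is $\sigma l'^2$. The Gaussian integral gives $1/\sigma^2$ and contracts $l'_\mu l'_\nu$ to $-g_{\mu\nu}/2\sigma$. Since $p$ and $n$ are light-like, the only nonzero contractions pair each $pl'$ with a factor $nl'$. Thus
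\[
(2pl')^2\Big(nl'+\frac\beta\sigma\Big)^{N+1}\;\longrightarrow\;N(N+1)\,\frac{\beta^{N-1}}{\sigma^{N+1}}\,.
\]
The parameter integral converges for $-N<{\rm Re}\,s<1$ and equals
\[
\int_0^\infty d\alpha\,d\beta\,\frac{\alpha\,\beta^{N-1+s}}{(\alpha+\beta+2t)^{N+3}}
=\frac{\Gamma(N+s)\Gamma(1-s)}{\Gamma(N+3)}\,(2t)^{s-1}\,.
\]
We obtain
\begin{equation}\label{cN}
B[c_N](s)=\frac{C_F}{N+2}\,g_N(s)\,\Gamma(1-s)\,(2t\bar\mu^2)^s\,,
\end{equation}
with the polynomial
\[
g_N(s)=\frac{\Gamma(N+s)}{\Gamma(N)\Gamma(1+s)}=\prod_{j=1}^{N-1}\Big(1+\frac sj\Big)\,.
\]
For $h_N(t)$ the integrand has the extra factor $(N+2)\,l_\perp^2\to-(N+2)/\sigma$. This gives
\begin{equation}\label{dN}
B[d_N](s)=-\frac{C_F}{2(N+3)}\,g_N(s)\,\Gamma(2-s)\,(2t\bar\mu^2)^s\,,
\end{equation}
in agreement with (\ref{hflow}). The first orders of $c_N$ are
\begin{equation}\label{cexp}
c_N=\frac{C_Fa_s}{N+2}\Big[1+\beta_0a_s\,\ell+(\beta_0a_s)^2\big(\ell^2+\zeta_2-S_2\big)+\dots\Big]\,,
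\end{equation}
where $\ell=\ln(2t\bar\mu^2)+\gamma_E+S_1$ and $S_k=\sum_{j=1}^{N-1}j^{-k}$. The first term is the exact one-loop coefficient in QCD.

The unsubtracted coefficient function is \cite{SMMS,Gra}
\begin{equation}\label{old}
B[C_{L,N}](s)=8C_F\Big(\frac{\bar\mu^2}{Q^2}\Big)^s\frac{g_N(s)}{(1-s)(2-s)(N+1+s)}\,.
\end{equation}
We split it into partial fractions, insert (\ref{cN}) and (\ref{dN}) into (\ref{Chat}), and apply (\ref{Pi}) with $r=s-1$ and $r=s-2$. With $\tau=2tQ^2$ the result is
\begin{align}
B[\hat C_N^{(K)}](s)=8C_F\Big(\frac{\bar\mu^2}{Q^2}\Big)^sg_N(s)\,\bigg\{
&\frac{1}{(N+2)(1-s)}\Big[1-\tau^{s-1}\frac{\Gamma(K+1-s)}{\Gamma(K)}\Big]\nonumber\\
-\,&\frac{1}{(N+3)(2-s)}\Big[1-\tau^{s-2}\frac{\Gamma(K+1-s)}{\Gamma(K-1)}\Big]\nonumber\\
+\,&\frac{1}{(N+2)(N+3)(N+1+s)}\bigg\}\,.\label{main}
\end{align}
The first square bracket vanishes at $s=1$ for every $K\ge1$. The second vanishes at $s=2$ for every $K\ge2$. Therefore {\it for all $N$, $K$ and $t>0$ the Borel transform (\ref{main}) is analytic in the strip $-N-1<{\rm Re}\,s<K+1$}. Its only singularity at negative $s$ is the UV renormalon at $s=-N-1$, which does not obstruct the Borel integral. The IR ambiguity of the coefficient function is of order $(\Lambda^2/Q^2)(t\Lambda^2)^K$, and $K$ can be chosen freely.

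Neither cancellation was imposed. The weights of $b_N$ and $h_N$ were fixed by the tree diagram (\ref{hand}), and their mixing by (\ref{master}). For $N=2$ the residue at $s=1$ has magnitude $4C_F$, which agrees with the sum $\frac14\cdot2C_F+\frac38\cdot\frac{28}{3}C_F$ of the two operator residues found in \cite{SMMS}. For $K\ge2$ the pole at $s=2$ is cancelled by $h_N$ alone. This identifies, for every moment, the twist-6 operator that belongs to the second renormalon of $F_L$.

There is a particularly economical choice. For $K=1$ the residue at $s=2$ is proportional to $\tau/(N+2)-1/(N+3)$, and vanishes at $\tau=\kappa_N$. Equation (\ref{hflow}) explains why, for any target. At this flow time the term linear in $t$ in $b_N(t)$ equals $h_N/Q^2$, up to operators with a field strength. We thus have
\begin{equation}\label{single}
M_{L,N}=\hat C_NA_N+\frac{4\,b_N(t_N)}{Q^2}+\dots\,,\qquad t_N=\frac{N+2}{2(N+3)\,Q^2}\,,
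\end{equation}
with
\begin{equation}\label{Csingle}
B[\hat C_N](s)=8C_F\Big(\frac{\bar\mu^2}{Q^2}\Big)^sg_N(s)
\bigg[\frac{1}{(1-s)(2-s)(N+1+s)}-\frac{\Gamma(1-s)\,\kappa_N^{\,s-1}}{N+2}\bigg]\,.
\end{equation}
This function is regular at both $s=1$ and $s=2$, although only the operator (\ref{ON}) has been used. For $N=2$ and $Q=2$~GeV the flow radius $\sqrt{8t_N}$ is about $0.18$~fm.

As in \cite{SMMS}, we measure the ambiguity by the imaginary part of the Borel integral divided by $\pi$. With $\rho=e^{5/3}\Lambda_{\overline{\rm MS}}^2/Q^2$, the leading poles of (\ref{old}) and (\ref{Csingle}) give
\begin{equation}
|\delta C_{L,N}|=\frac{8C_F}{\beta_0}\,\frac{N}{N+2}\,\rho\,,\qquad
|\delta\hat C_N|=\frac{2C_F}{3\beta_0}\,N(N+1)\,\kappa_N^2\,\rho^3\,.
\end{equation}
For $N=2$ their ratio is $0.64\,\rho^2$. At the values $\Lambda_{\overline{\rm MS}}=250$~MeV and $Q^2=5$~GeV$^2$ this is about $3\cdot10^{-3}$. Table~\ref{tab} shows that the slower growth of the series is visible already in low orders.

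\begin{table}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|r|r|r|r|r|r}
$m$ & 0 & 1 & 2 & 3 & 4 & 5\\ \hline
$C_{L,2}$ & $1.78$ & $6.81$ & $26.8$ & $115$ & $556$ & $3066$\\
$\hat C_2$ & $-1.56$ & $-3.25$ & $-5.80$ & $-11.1$ & $-22.6$ & $-49.9$
\end{tabular}
\end{center}
\caption{\sf Coefficients of $a_s(\beta_0a_s)^m$ for the second moment at $\mu=Q$ and $C_F=4/3$, from the Taylor expansions of (\ref{old}) and (\ref{Csingle}).}
\label{tab}
\end{table}

At an $N$-independent flow time the subtraction can be carried over to Bjorken $x$. Two integrations by parts and Euler's beta integral show that $B[c_N]=\int_0^1dx\,x^{N-2}c(x,s)$, with
\begin{equation}\label{xspace}
c(x,s)=\frac{C_F\,(2t\bar\mu^2)^s}{\Gamma(1+s)(1-s)(2-s)}\;x^3\frac{d^2}{dx^2}\Big[x^s(1-x)^{2-s}\Big]\,,\qquad{\rm Re}\,s<1\,.
\end{equation}
The one-loop kernel is $C_Fx^3$. For $s\to1$ the last factor, including $x^3$, tends to $\delta(1-x)-2x^3$. This is the shape of the twist-4 model of \cite{SMMS}, which here appears as the residue of a subtraction known for all $s$.

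For the proton itself one also needs the mixing with gluons. For each flavour it adds a term $c_N^gG_N/t$ to $b_N(t)$, where $G_N=\int_0^1dx\,x^{N-1}g(x)$ is the moment of the gluon density. To find $c_N^g$ at one loop we take the plane wave $A_\mu(\xi)=(\epsilon_\mu e^{-ip\xi}+{\rm c.c.})\,T^a$, with $\epsilon p=\epsilon n=0$ and $\epsilon\epsilon^*=-1$, and keep the term bilinear in $\epsilon$ and $\epsilon^*$. This field solves the Yang--Mills equations, so it does not flow, and $\chi=e^{tP^2}\psi$. The spin term $\Ps^{\,2}-P^2$ is $\ps$ times a transverse $\gamma$ matrix. It drops out of the Dirac trace, leaving ${\rm tr}\,[\ps/\Ps]=4\,pP/P^2$. With $f(v)=v^{N+1}$ the quark loop is therefore
\[
-4i\,{\rm Tr}\Big[f(nP)\,pP\,\frac{e^{2tP^2}}{P^2}\Big]
=4i\int_{2t}^\infty d\sigma\;{\rm Tr}\Big[f(nP)\,pP\,e^{\sigma P^2}\Big]\,,
\]
where Tr is the colour trace and $\int d^4l/(2\pi)^4$ of the diagonal element. At second order in the field, the diagonal element of $e^{\sigma P^2}$, traced over colour with $T_F=1/2$, is
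\[
g^2T_F\Big[-2\sigma\,e^{\sigma l^2}+4\sigma^2|\epsilon l|^2\sum_\pm\int_0^1dy\,(1-y)\,e^{\sigma(l\pm yp)^2}\Big]\,.
\]
The Gaussian average replaces $|\epsilon l|^2$ by $1/2\sigma$ and $(pl)f(nl)$ by $-f'(\mp y)/2\sigma$, with $y=0$ in the first term. Hence
\begin{equation}\label{cg}
\frac{c_N^g}{t}=4a_sT_F\int_{2t}^\infty\frac{d\sigma}{\sigma^2}\Big[\sum_\pm\int_0^1dy\,(1-y)f'(\mp y)-f'(0)\Big]
=\frac{4a_sT_F}{(N+2)\,t}\,.
\end{equation}
The square bracket vanishes for $f(v)=v$, as it must, since there is no gauge invariant gluon operator of dimension two.

Together with the standard one-loop coefficients \cite{Bar}, this gives the complete order-$a_s$ expansion for a flavour of unit charge,
\begin{align}
M_{L,N}={}&4C_Fa_s\Big[\frac1{N+1}-\frac{1}{(N+2)\,tQ^2}\Big]A_N
+\frac{16T_Fa_s}{N+2}\Big[\frac1{N+1}-\frac1{tQ^2}\Big]G_N\nonumber\\
&+\frac{4\,b_N(t)}{Q^2}+{\cal O}\Big(a_s^2,\;a_s\frac{\Lambda^2}{Q^2},\;\frac{\Lambda^4}{Q^4}\Big)\,,\qquad tQ^2={\cal O}(1)\,.\label{oneloop}
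\end{align}
No large-$N_f$ approximation enters this formula.

The integral (\ref{master}) can also be checked against an independent calculation. Without flow, and with $f=e^{-izl}$ for space-like $z$, the same Gaussian integration gives
\begin{equation}
-2C_F\,\bar\mu^{2s}(pz)^2\Big(-\frac{z^2}{4}\Big)^{s-1}\frac{\Gamma(1-s)}{\Gamma(1+s)}\int_0^1dy\,(1-y)\,y^s\,e^{-iy\,pz}\,.
\end{equation}
This is the $z^\alpha$ part of the Wilson line correlator that defines quasi-distributions, contracted with $p_\alpha$. Its expansion in $s$ reproduces the one-loop term and the two-loop $N_f$ term found in \cite{BVZ}. The coefficient of $(-i\,pz)^{N+1}/(N+1)!$ has the same pole at $s=1$ as $B[c_N]/t$. Point splitting can therefore replace the flow in cancelling the first renormalon of $F_L$, once the multiplicative divergence of the Wilson line is divided out. For that variant the full two-loop twist-2 coefficient is already available \cite{LMQ}.

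The limits of these results should be kept in mind. We have shown the absence of renormalons for the non-singlet twist-2 coefficient at leading order in $1/N_f$. Beyond this order it is expected from the consistency of the operator product expansion, but we have not proved it. The higher-twist coefficients are used at tree level, and raising $K$ above 2 lowers the ambiguity without supplying the omitted matrix elements. The $N_f$-independent two-loop part of $c_N$ is unknown, and for $tQ^2$ of order one it is needed to exploit the two-loop twist-2 coefficient fully. We know of no lattice data for $b_N(t)$, so we make no comparison with experiment.

Within these limits, the term of undetermined sign in the renormalon estimate of $F_L$ is replaced by a finite, target-dependent matrix element with a known subtraction. The estimate itself becomes testable. If the twist-2 series is summed with the principal value (PV) prescription, the model of \cite{SMMS} with its positive sign is equivalent to
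\begin{equation}
\frac{b_N(t)}{A_N}=\frac{c_N^{\rm PV}}{t}+\frac{2C_F}{\beta_0}\,\frac{N}{N+2}\,e^{5/3}\Lambda_{\overline{\rm MS}}^2+{\cal O}(t\Lambda^4)
\end{equation}
for every hadron. A lattice calculation of the operator (\ref{ON}) would test the sign, the size and the assumed universality of this term without any fit to scattering data.

\end{document}
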